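# Invariant circles near a non-splitting separatrix: a short proof of the Kong–Wang criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong and Wang proved that a non-splitting separatrix with a symplectically linearizable saddle is accumulated by smooth invariant circles, provided its boundary transition is $C^4$-close to a translation. We give a short proof of this theorem with all its quantitative conclusions. Their theorem on islands follows from the same statement. We also derive their answer to Herman's question of 1983.

## 1. Introduction

**Known results.** Katok and Krikorian [KK] proved that a non-splitting separatrix is accumulated by a positive-measure set of $C^r$ invariant circles when the map is a small perturbation of the time-one map of an autonomous Hamiltonian flow. They also showed that this can fail without smallness.

Kong and Wang [KW] treated symplectically linearizable saddles. They replaced closeness to an integrable map by a condition on one circle map, the boundary transition. They obtained $C^\infty$ circles with explicit rotation numbers that converge exponentially to the separatrix. They also proved a version for islands and answered a question of Herman [H83, II.4.7]. To my knowledge, theirs is the only proof of these results.

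**What is new.** This paper gives a much shorter proof of the three main theorems of [KW], in the precise forms stated in §§2.3–2.5 there. Like [KK] and [KW], it applies an invariant curve theorem to a renormalized map, a form of the separatrix map (see [PT]). It quotes only classical theorems that [KW] also quotes, and no lemma of [KK] or [KW]. Three changes remove most of the work.

1. *The linearizing chart is first extended along the whole separatrix.* The renormalized map is then a change of coordinates, and each invariant circle is the image of an approximate hyperbola under one fixed smooth map. This removes the entry and residence times, the separate reconstruction maps, the collar of a curve with a corner, and the degree argument of [KW, §§3, 5.1, 5.2].

2. *The vertical coordinate is the logarithm of the action.* This gives up the standard area form, which is not needed. In exchange, the renormalized map is close to a linear shear on a whole half-cylinder. This removes the sequence of rescaled annuli, the exactness computations, the uniformity argument for nonlinear twists, and the selection of frequencies in [KW, §§3.3, 4].

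3. *Any area form and any number of corners are allowed.* The island then needs no second construction [KW, §5.5].

The result is also slightly stronger. Every sufficiently large period with a given Diophantine constant occurs, and the smallness threshold depends on the exponent $\nu$ only through a factor $\min(1,\nu)$.

Extending a normal form by iteration is a classical device; see [SOD]. The charts $E$ and $I$ below come from [KK]. The density argument in Step 4 and the coordinate $s$ in Section 5 are adapted from [KW].

## 2. Statement

Smooth means $C^\infty$. Let $\mathbb A=\mathbb R/\mathbb Z\times\mathbb R$, and let $\tau(x,y)=(x+1,y)$ in every coordinate plane. A map and its chosen lift have the same name. A *quasiperiodic circle* is a smoothly embedded invariant circle on which the map is smoothly conjugate to an irrational rotation. For $\gamma>0$ put
$$\mathcal D_\gamma=\{\alpha\in\mathbb R:\ |q\alpha-p|\ge\gamma/q\ \text{ for all integers }p\text{ and }q\ge1\}.$$
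This set of constant-type numbers is invariant under sign change and integer translations.

Let $f$ be a smooth diffeomorphism of $\mathbb A$ that is isotopic to the identity and preserves a smooth area form $\Omega$. Fix a lift of $f$, an integer $M\ge1$ and a number $\nu>0$. Put
$$G=f^M,\qquad A(Q,P)=(e^\nu Q,e^{-\nu}P).$$
A *separatrix with $m$ corners* consists of the following data, indexed by $j\in\mathbb Z$.

- Fixed points $o_j\in\mathbb R^2$ of $G$, and arcs $S_j$ from $o_j$ to $o_{j+1}$ with $S_{j+m}=\tau S_j$. The path $S_0\cdots S_{m-1}$ projects to a simple essential closed curve $\Sigma\subset\mathbb A$.
- Smooth germs $h_j:(\mathbb R^2,0)\to(\mathbb R^2,o_j)$ with
$$h_{j+m}=\tau h_j,\qquad h_j^*\Omega=dQ\wedge dP,\qquad Gh_j=h_jA.$$
The interior of $S_j$ is the unstable branch of $o_j$ through $h_j(Q,0)$, $Q>0$. It is also the stable branch of $o_{j+1}$ through $h_{j+1}(0,P)$, $P>0$.

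The *chosen side* of $\Sigma$ is the one containing $h_0(Q,P)$ for small $Q,P>0$. The *boundary transition* $b_j$ is the increasing diffeomorphism of $\mathbb R$ determined by $b_j(\theta+1)=b_j(\theta)+1$ and
$$G^nh_j(e^{\nu\theta},0)=h_{j+1}\bigl(0,e^{-\nu(b_j(\theta)+n)}\bigr)\qquad(\theta\ll0,\ n\text{ large}).\tag{1}$$
For $m=1$ and $\Omega=dx\wedge dy$, these are the hypotheses (G1)–(G2) and the boundary transition of [KW].

**Theorem 1.** *For every $\gamma>0$ and $m\ge1$ there is $\delta=\delta(\gamma,m)>0$ with the following property. Suppose that, for some constants $\sigma_j$,*
$$\|b_j-\mathrm{id}-\sigma_j\|_{C^4}\le\delta\min(1,\nu)\qquad(0\le j<m).\tag{2}$$

*(a) For every sufficiently large $T\in\mathcal D_\gamma$, the map $f$ has an essential quasiperiodic circle $\Gamma_T$ with rotation number $\omega=1/(MT)$. It is disjoint from $\Sigma$ and lies on the chosen side. With $C$ independent of $T$,*
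$$d_H(\Gamma_T,\Sigma)\le Ce^{-\nu T/(2m)},\qquad \Bigl|\omega-\frac pq\Bigr|\ge\frac{\omega}{2q^2}\quad(p\in\mathbb Z,\ q\ge1).$$

*(b) Every neighbourhood of $\Sigma$ contains essential quasiperiodic circles on the chosen side whose union has positive area.*

*(c) Suppose $\Omega=dx\wedge dy$ and $f=(f_1,f_2)$ has positive twist, $\inf\partial_yf_1>0$. Then $\Gamma_T$ is the graph of a smooth function $U_T$. If $\Sigma$ is the graph of a Lipschitz function $\psi$, then $\|U_T-\psi\|_\infty\le(1+\operatorname{Lip}\psi)\,d_H(\Gamma_T,\Sigma)$.*

Here $d_H$ is the Hausdorff distance. Taking $m=1$ and $T=k-\alpha$, for any fixed $\alpha\in\mathcal D_\gamma$ and all large integers $k$, gives the main theorem of [KW] and its two corollaries.

The proof uses three classical results. A map has the *intersection property* if every essential Jordan curve in its domain meets its image.

**Herman's theorem** ([H86, Ch. V, §§5 and 7], with the linearization theorem of [H79]). *For each $\gamma>0$ there is $\varepsilon(\gamma)>0$ such that the following holds for all $\alpha\in\mathcal D_\gamma$. Let*
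$$F(\theta,r)=(\theta+\alpha+r,\ r+\chi(\theta,r))$$
*lift a smooth embedding of $\mathbb R/\mathbb Z\times[-1,1]$ in $\mathbb A$ with the intersection property, and let $\|\chi\|_{C^3}\le\varepsilon(\gamma)$. Then $F$ has a smooth invariant graph in this strip. The graph has a smooth regular parametrization $K$ with $K(t+1)=\tau K(t)$ and $FK(t)=K(t+\alpha)$.*

**The Fayad–Krikorian theorem** [FK]. *Let a smooth diffeomorphism of $\mathbb A$, isotopic to the identity, have the intersection property. Then every neighbourhood of a smooth essential invariant circle with Diophantine rotation number contains essential quasiperiodic circles whose union has positive area.*

**Birkhoff's theorem** ([H83, Ch. I], [Ar]). *An essential invariant circle of a diffeomorphism as in (c) is a Lipschitz graph.*

The last two are needed only for (b) and (c), respectively.

## 3. Proof of Theorem 1

### Step 1. Extend the charts

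Choose a square $B=(-\rho,\rho)^2$ on which each $h_j$ is an embedding, with $Gh_j=h_jA$ on $B\cap A^{-1}B$. Let $X=\{|QP|<e^{-\nu}\rho^2\}$. For $z\in X$, the integers $n$ with $A^nz\in B$ form a nonempty interval. Hence
$$h_j(z):=G^{-n}h_j(A^nz)$$
does not depend on the choice of such an $n$. This defines a local diffeomorphism $h_j:X\to\mathbb R^2$, injective on each axis. The three identities for the germs now hold on all of $X$.

For $\theta\in\mathbb R$ and small $|v|$, put
$$E_j(\theta,v)=h_j(e^{\nu\theta},ve^{-\nu\theta}),\qquad I_j(\theta,v)=h_j(ve^{\nu\theta},e^{-\nu\theta}).$$
Both maps pull $\Omega$ back to $\nu\,d\theta\wedge dv$, and they satisfy $E_j\tau=GE_j$ and $I_j\tau=GI_j$. Equation (1) becomes $E_j(\theta,0)=I_{j+1}(b_j(\theta),0)$.

### Step 2. Compare consecutive charts

*On some strip $|v|<\eta$ there is a smooth map $\Pi_j$, commuting with $\tau$ and preserving $d\theta\wedge dv$, such that*
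$$E_j=I_{j+1}\Pi_j,\qquad \Pi_j(\theta,0)=(b_j(\theta),0).\tag{3}$$

The local diffeomorphism $I_{j+1}$ is injective on the compact segment $b_j([0,2])\times\{0\}$, hence on a neighbourhood $N$ of it. For small $\eta$, define $\Pi_j=(I_{j+1}|_N)^{-1}E_j$ on $[0,2]\times(-\eta,\eta)$.

After shrinking $\eta$, both $\Pi_j\tau$ and $\tau\Pi_j$ map $[0,1]\times(-\eta,\eta)$ into $N$. Composing either with $I_{j+1}$ gives $GE_j$, so they agree. Thus $\Pi_j$ extends to the whole strip by $\Pi_j\tau=\tau\Pi_j$, and (3) persists. It preserves area because $E_j^*\Omega=I_{j+1}^*\Omega$. This proves the claim.

On $v=0$, the identity $\det D\Pi_j=1$ says that the second component of $\Pi_j$ has $v$-derivative $1/b_j'>0$. On a narrower strip we may therefore write
$$\Pi_j(\theta,v)=\bigl(\beta_j(\theta,v),\ ve^{\nu\kappa_j(\theta,v)}\bigr),\qquad \beta_j(\cdot,0)=b_j,\quad \kappa_j(\cdot,0)=-\nu^{-1}\log b_j',$$
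where $\beta_j-\theta$ and $\kappa_j$ are smooth and $1$-periodic in $\theta$.

### Step 3. A perturbed linear shear

Substitute $v=e^{\nu u}$. On a half-plane $u<u_0$ define
$$\Psi_j(\theta,u)=h_j(e^{\nu(\theta+u)},e^{-\nu\theta})=I_j(\theta,v)=E_j(\theta+u,v),$$
$$F_j(\theta,u)=\bigl(\beta_j(\theta+u,v),\ u+\kappa_j(\theta+u,v)\bigr).$$
Then (3) says that $\Psi_j=\Psi_{j+1}F_j$. Each $F_j$ changes $u$ by a bounded amount. So, after decreasing $u_0$, the map $F=F_{m-1}\cdots F_0$ is defined. It commutes with $\tau$, and
$$\Psi_0\tau=G\Psi_0,\qquad \Psi_0=\tau\Psi_0F.\tag{4}$$

As $u\to-\infty$, uniformly in $\theta$ and with three derivatives,
$$F_j(\theta,u)=\bigl(b_j(\theta+u),\ u-\nu^{-1}\log b_j'(\theta+u)\bigr)+O(e^{\nu u}).$$
Take $\delta\le1/2$ and decrease $u_0$ again. By (2), $F_j$ is $O(\delta)$-close in $C^3$ to the shear $(\theta+u+\sigma_j,u)$ on the whole half-plane. Hence $F$ is $O(\delta)$-close in $C^3$ to $(\theta+mu+\sigma,u)$, where $\sigma=\sigma_0+\dots+\sigma_{m-1}$. The constants in $O(\delta)$ depend only on $m$.

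For small $\delta$, $F$ is injective, being $C^1$-close to a shear on a convex set. So it embeds the half-cylinder in $\mathbb A$, fixing the lower end. It also preserves $d\theta\wedge dv=\nu e^{\nu u}d\theta\wedge du$, because each $\Pi_j$ and the shear $(\theta+u,u)$ do. The regions below an essential curve and below its image thus have the same finite area. Therefore $F$ has the intersection property.

Write $F(\theta,u)=(\theta',u')$ and take $r=\theta'-\theta+T$ as the vertical coordinate. It is $O(\delta)$-close in $C^3$ to the affine function $mu+\sigma+T$. For large $T$, the strip $|r|\le1$ lies deep inside the half-plane, and there $F$ has the form
$$(\theta,r)\mapsto(\theta-T+r,\ r+\chi(\theta,r)),\qquad\|\chi\|_{C^3}=O(\delta).$$
Fix $\delta=\delta(\gamma,m)$ so that Herman's theorem applies with $\alpha=-T$. In the coordinates $(\theta,u)$ we obtain a smooth regular curve $K(t)=(\theta(t),u(t))$, with $\theta(t)$ increasing, such that
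$$K(t+1)=\tau K(t),\qquad FK(t)=K(t-T).\tag{5}$$
Shift $t$ so that $\theta(0)=0$, and put $L=T/m$. Then $K(t)=(t,-L)+O(1)$. From here to the end of the proof, implied constants may depend on $G$ and the charts, but not on $t$ or $T$.

### Step 4. The invariant circle

By (4) and (5), the immersion $\ell=\Psi_0K:\mathbb R\to\mathbb R^2$ satisfies
$$\ell(t+1)=G\ell(t),\qquad\ell(t+T)=\tau\ell(t).\tag{6}$$
This has the following consequence.

> *If a continuous map $g$ commutes with $G$ and $\tau$, and $g\ell(t)=\ell(t+d)$ holds for one $t$, then it holds for every $t$.*

Indeed, the set of such $t$ is closed and, by (6), invariant under the dense group $\mathbb Z+T\mathbb Z$.

First take $g=\mathrm{id}$. A self-intersection would make $\ell$ periodic, but $\ell$ is unbounded by (6). So $\ell$ is injective. Since $\tau^n\ell(t)=\ell(t+nT)$, it descends to an embedding of $\mathbb R/T\mathbb Z$ onto a smooth essential circle $\Gamma=\Gamma_T$.

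Next take $g=f$. The circles $f\Gamma$ and $\Gamma$ meet. Otherwise $f\Gamma$ would lie strictly above or strictly below $\Gamma$, and by iteration so would $f^M\Gamma=\Gamma$. Thus $f\ell(t)=\ell(t+d)$ for one $t$, hence for every $t$. By (6) and injectivity, $Md=1$. So $t\mapsto\ell(Tt)$ conjugates the rotation by $1/(MT)$ to $f|_\Gamma$.

### Step 5. Its position

Since $\Psi_0=\Psi_jF_{j-1}\cdots F_0$ and $F_i(\theta,u)=(\theta+u,u)+O(1)$, for $0\le j<m$ we have
$$\ell(t)=h_j(z_j(t)),\qquad z_j(t)=(Q_j,P_j)=\bigl(e^{\nu(t-(j+1)L)+O(1)},\ e^{\nu(jL-t)+O(1)}\bigr).$$
Let $Y$ be the union of the two closed positive half-axes, and put
$$w_j(t)=z_j(t)-\min(Q_j,P_j)\,(1,1)\in Y.$$
The path $w_j$ covers $Y$, because $Q_j-P_j$ takes every real value. Moreover,
$$\min(Q_j,P_j)\le\sqrt{Q_jP_j}=O(e^{-\nu L/2}).$$
Fix $R$. For $|w_j(t)|\le R$ and large $T$, the segment from $w_j(t)$ to $z_j(t)$ lies in a fixed compact subset of $X$, on which $Dh_j$ is bounded. Therefore
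$$|\ell(t)-h_j(w_j(t))|\le C_Re^{-\nu L/2}\qquad\text{whenever }|w_j(t)|\le R.\tag{7}$$

Choose $R$, independently of $T$, so large that:

- $|w_j(t)|\le R$ for $jL\le t\le(j+1)L$; these intervals together cover the period $[0,T]$;
- the sets $h_j(Y\cap\{|w|\le R\})$, which project into $\Sigma$, together cover $\Sigma$.

By (7), the first property puts every point of $\Gamma$ within $C_Re^{-\nu L/2}$ of $\Sigma$. The second puts every point of $\Sigma$ within the same distance of $\Gamma$. This is the Hausdorff estimate.

Every $G$-orbit on $\Sigma$ converges to a fixed point, and no orbit on $\Gamma$ does. So $\Gamma\cap\Sigma=\varnothing$. For large $T$, the point $z_0(L/2)$ has small positive coordinates. Hence the connected set $\Gamma$ lies on the chosen side.

### Step 6. The remaining assertions

Put $n=pM$. Then $|\omega-p/q|=\omega|q-nT|/q$, so we need $|q-nT|\ge1/(2q)$. This is clear if $|q-nT|\ge1/2$. Otherwise $n\ge1$ and $nT<2q$, so for $T\ge1/\gamma$,
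$$|q-nT|\ge\frac\gamma n\ge\frac{\gamma T}{2q}\ge\frac1{2q}.$$
This completes (a).

The map $f$ preserves the signed area between $\Gamma$ and any essential curve, so it has the intersection property. The Fayad–Krikorian theorem, applied to $\Gamma_T$ with $T$ large, gives (b).

In (c), $\Gamma_T$ is a Lipschitz graph by Birkhoff's theorem. This smooth curve therefore has no vertical tangent, so it is a smooth graph. The last estimate follows from $|y-\psi(x)|\le(1+\operatorname{Lip}\psi)\operatorname{dist}((x,y),\Sigma)$. ∎

## 4. Islands

The setting is that of [KW, §2.4]. Let $\Omega=dx\wedge dy$, and let the lift $f$ fix $o_0$ and $o_1=\tau o_0$. Let $h$ be a smooth symplectic germ with $h(0)=o_0$ and $Gh=hA$. Assume there are two connections, each both an unstable and a stable branch. With $Q,P>0$:

- $S_+$ leaves $o_0$ along $h(Q,0)$ and reaches $o_1$ along $\tau h(0,P)$;
- $S_-$ leaves $o_1$ along $\tau h(-Q,0)$ and reaches $o_0$ along $h(0,-P)$.

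They bound an open Jordan disc $D$, with $S_+$ on top. The closed disc meets its other integer translates only at $o_0$ and $o_1$. Near these points, $D$ consists of the points $h(Q,-P)$ and $\tau h(-Q,P)$. Let $\Sigma_\pm\subset\mathbb A$ be the projections of $S_\pm$, and define $b_\pm$ as in (1), using the half-axes just listed.

**Theorem 2.** *Let $b_\pm$ satisfy (2) with $\delta=\min(\delta(\gamma,1),\delta(\gamma,2))$, and let $\alpha\in\mathcal D_\gamma$.*

*(i) The conclusions of Theorem 1 with $m=1$ hold above $\Sigma_+$. They hold below $\Sigma_-$ with rotation numbers $-\omega$.*

*(ii) The lift $f$ has a fixed point in $D$. For any such point $p$ and all large integers $k$, there is a quasiperiodic circle $C_k\subset D$ around $p$ with $d_H(C_k,\partial D)\le Ce^{-k\nu/2}$. Its rotation number about $p$, in the direction of $S_+S_-$, is the constant-type number $1/(M(2k-\alpha))$. Every neighbourhood of $\partial D$ contains quasiperiodic circles in $D$ around $p$ whose union has positive area. All these circles are contractible in $\mathbb A$.*

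*(iii) Orbits $(x_n,y_n)$ in $\overline D$ have $x_n/n\to0$. Under positive twist, $\liminf x_n/n>0$ above $\Sigma_+$ and $\limsup x_n/n<0$ below $\Sigma_-$.*

*Proof.* (i) Theorem 1 applies directly to $S_+$. For $S_-$, conjugate $f$ by $z\mapsto-z$ and use the chart $z\mapsto-\tau h(-z)$. The twist is preserved, and the boundary transition is $b_-$.

(ii) The map $f$ fixes $o_0$ and commutes with $G$, so it permutes the two unstable branches $S_+$ and $\tau^{-1}S_-$ of $o_0$. They end at different fixed points of $f$, so each is preserved. Thus $fD=D$.

By Poincaré recurrence, $f$ has recurrent points in $D$. Brouwer's theorem [Fr] says that an orientation-preserving homeomorphism of the plane with a recurrent point has a fixed point. So $f$ fixes some $p\in D$.

For any such $p$, polar coordinates identify $\mathbb R^2\setminus\{p\}$ with $\mathbb A$; orient the angle along $S_+S_-$. On this cylinder $f$ preserves orientation and both ends, so it is isotopic to the identity. Take the lift that fixes a lift of $o_0$. It preserves the lifted arcs and fixes all the lifted corners.

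Now $\partial D$ is a separatrix with two corners for the area form $-dx\wedge dy$. Its charts are the lifts of $h(Q,-P)$ and $\tau h(-Q,P)$, its transitions are $b_+$ and $b_-$, and its chosen side is $D\setminus\{p\}$. Apply Theorem 1 with $m=2$ and $T=2k-\alpha$. The polar and Euclidean distances are equivalent near $\partial D$. The circles are contractible in the original cylinder because $D$ projects injectively.

(iii) Orbits in $\overline D$ are bounded. A point $z$ above $\Sigma_+$ can be joined to the upper end by a path at positive distance from $\Sigma_+$. For large $T$ the graph $\Gamma_T$ misses this path, so $z$ and its whole orbit lie above $\Gamma_T$. The twist condition gives
$$x_{n+1}-x_n\ge\min_x\bigl(f_1(x,U_T(x))-x\bigr).$$
This minimum is positive because $\Gamma_T$ has positive rotation number. The lower side is symmetric. ∎

## 5. Herman's family

Herman [H83, II.4.2] constructed increasing smooth diffeomorphisms $g=g_\lambda=\mathrm{id}+\lambda W$ of $[0,1]$, for small $\lambda>0$, with these properties:

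- $W(x)=x$ on $[0,r_0]$ and $W(x)=(1-x)/(1+\lambda)$ on $[1-r_0,1]$, with $r_0\in(0,1/4)$ fixed;
- uniformly in $\lambda$, $W$ is bounded in $C^5$ and has a positive lower bound on each compact subset of $(0,1)$.

Fix any such family, as in [KW, §2.5]. Put $\psi_\pm=g^{\pm1}-\mathrm{id}$ and $\varphi=\psi_++\psi_-$, all extended periodically. The function $\varphi$ is smooth, since it equals $\lambda^2x/(1+\lambda)$ on both sides of $0$. Let
$$f(x,y)=(x+y,\ y+\varphi(x+y)),\qquad M=\lfloor1/\lambda\rfloor,\qquad\nu=M\log(1+\lambda).$$

**Theorem 3.** *Fix $\alpha\in\mathcal D_\gamma$. For all sufficiently small $\lambda$, Theorem 2 applies to the island between the graphs of $\psi_-$ and $\psi_+$ over $(0,1)$. In particular, for all large $k$ there are quasiperiodic graphs $U_k^+>\psi_+$ and $U_k^-<\psi_-$ with constant-type rotation numbers $\pm1/(M(k-\alpha))$. They satisfy*
$$\|U_k^\pm-\psi_\pm\|_\infty\le C_\lambda e^{-k\nu/2},\qquad\|(U_k^\pm)'\|_\infty\le C\lambda,$$
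*with $C$ independent of $\lambda$ and $k$. For Herman's own choice of $g$, the point $(1/2,0)$ is interior to a segment of fixed points, $f$ is a shear near it, and it is Lyapunov unstable.*

Herman asked whether, for $\lambda=N^{-a/2}$ and all large $N$, the map $f$ has no essential invariant circle with $0<|\omega|<N^{-a/2-\varepsilon}$. Fixing $N$ and letting $k\to\infty$ gives the negative answer of [KW].

*Proof.* Implied constants are now independent of $\lambda$.

*The island.* Substitution gives
$$f(x,\psi_\pm(x))=\bigl(g^{\pm1}(x),\ \psi_\pm(g^{\pm1}(x))\bigr).$$
So the two graphs are connections $S_\pm$. Near the origin $f$ is linear, with eigenvalues $(1+\lambda)^{\pm1}$. Its eigenvectors give the chart
$$h(Q,P)=cQ\,(1,\lambda)+cP\,\bigl(-1,\tfrac{\lambda}{1+\lambda}\bigr),$$
where $c>0$ makes $\det h=1$. This is the setting of Section 4, and $1/2\le\nu\le1$ for small $\lambda$. To verify (2), it suffices to show that $\|b_\pm'-1\|_{C^3}=O(\lambda)$.

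*The transitions.* The first components of (1) for the two connections read
$$g^{Mn}(ce^{\nu\theta})=1-ce^{-\nu(b_+(\theta)+n)},\qquad g^{-Mn}(1-ce^{\nu\theta})=ce^{-\nu(b_-(\theta)+n)}.\tag{8}$$
Comparing them gives $b_-(\theta)=-b_+^{-1}(-\theta)$, so we need only treat $b_+$.

Let $s(x)=\int_{1/2}^xd\xi/W(\xi)$, a diffeomorphism from $(0,1)$ to $\mathbb R$, and let $H=sgs^{-1}$. Up to additive constants, $s$ equals $\log x$ near $0$ and $-(1+\lambda)\log(1-x)$ near $1$. Apply $s$ to the first equation of (8) and differentiate. On a unit interval of very negative $\theta$, and for large $n$,
$$(1+\lambda)\,b_+'(\theta)=(H^{Mn})'(\nu\theta+\mathrm{const}).\tag{9}$$
Taylor's formula gives
$$H'(s(x))-1=\frac{W(x)g'(x)}{W(g(x))}-1=-\frac{\lambda^2W(x)^2}{W(g(x))}\int_0^1(1-\xi)\,W''\bigl(x+\xi\lambda W(x)\bigr)\,d\xi.$$
This vanishes outside $J=[r_0/2,1-r_0]$. On $J$, both $W$ and $W\circ g$ have uniform positive lower bounds. Hence $\|H'-1\|_{C^3}=O(\lambda^2)$. Also, each $g$-orbit visits $J$ only $O(1/\lambda)$ times.

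Fix $x$. Let $d_n$ be the largest absolute value at $s(x)$ of $(H^n)'-1$ and its first three derivatives, so that $d_0=0$. We have
$$(H^{n+1})'-(H^n)'=\bigl((H'-1)\circ H^n\bigr)\cdot(H^n)'.$$
Thus $d_{n+1}=d_n$ if $g^n(x)\notin J$, and $d_{n+1}\le d_n+O(\lambda^2)$ as long as $d_n\le1$. For small $\lambda$, induction gives $d_n=O(\lambda)$ for all $n$ and $x$. By (9), $\|b_+'-1\|_{C^3}=O(\lambda)$. So Theorem 2 applies, and Theorem 1(c) gives the graphs and their rate of convergence.

*The slopes.* We use a classical argument of Herman [H83, Ch. II]. First,
$$\varphi'(g(x))=g'(g(x))-g'(x)+\frac{(g'(x)-1)^2}{g'(x)}=O(\lambda^2).$$
A smooth invariant graph $U$ carries the circle diffeomorphism $V=\mathrm{id}+U$, and invariance means $V+V^{-1}=2\,\mathrm{id}+\varphi$. Let $\mu\ge1$ be the larger of $\max V'$ and $\max(V^{-1})'$. Both derivatives are at least $1/\mu$ everywhere. At a point where $\mu$ is attained we get
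$$\mu+1/\mu\le2+\|\varphi'\|_\infty=2+O(\lambda^2).$$
Hence $\|U'\|_\infty\le\mu-1=O(\lambda)$.

*The fixed segment.* In Herman's formula [H83, proof of II.4.2], $g'-1$ is given by cutoff functions that vanish on a fixed interval around $1/2$. There $g$ is a translation by $O(\lambda)$, so $\varphi=0$ on a smaller interval $J'$ around $1/2$. Thus $f(x,y)=(x+y,y)$ whenever $x+y\in J'$. The segment $J'\times\{0\}$ is fixed pointwise. For every small $y\ne0$, the orbit of $(1/2,y)$ drifts horizontally until it leaves $J'$. ∎
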